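\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Cs}{C_{\#}}
\newcommand{\ress}{r_{\rm ess}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\norm}[2]{\left\| #1 \right\|_{#2}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Piecewise hyperbolic maps via a local principle]{The essential
spectral radius for piecewise hyperbolic maps via a local principle}
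\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Baladi--Gou\"ezel bound on the essential
spectral radius of weighted transfer operators of piecewise
$C^{1+\alpha}$ hyperbolic maps with smooth stable distribution, on the
same anisotropic Sobolev spaces and for the same range of parameters.
We measure an operator by the limit of its essential norms under
zooming. For this seminorm, cutoff functions behave as they do on
$L_p$. The two dynamical complexities then come from H\"older's
inequality, and it is enough to estimate one branch of the map near one
point.
\end{abstract}
\maketitle

Many statistical properties of a hyperbolic map can be read from the
spectrum of a transfer operator, once one has a Banach space on which
the essential spectral radius is small. Such spaces were first built
for Anosov diffeomorphisms by Blank, Keller and Liverani \cite{BKL}, and
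for piecewise hyperbolic surface maps by Demers and Liverani \cite{DL}.
Baladi and Gou\"ezel \cite{BG} treated piecewise hyperbolic maps in any
dimension when the stable distribution is smooth. They used the
anisotropic Sobolev spaces $\HH_p^{t,t_-}$ of \cite{Ba}, and bounded the
essential spectral radius in terms of the hyperbolicity and of two
complexities.

Their proof is a Lasota--Yorke estimate in a zoomed norm. It relies on
Triebel's theory of anisotropic spaces, on his localization theorem
(extended by vector-valued interpolation), on a proper support lemma and
a compact embedding from \cite{Ba}, on Strichartz's theorem about
characteristic functions, and on Hennion's theorem. Interpolation is
carried out in five separate lemmas, and a remainder in a weak norm is
followed through the whole argument. The later works on cone hyperbolic
maps \cite{BG2} and on piecewise expanding maps \cite{Th,BC} build on
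this scheme.

In this paper we prove the same theorem with much less. The idea is to
fix the operators and the cutoffs first, and then to let the zoom tend
to infinity. The limit of the essential norms is a submultiplicative
seminorm $\norm{\cdot}{*}$ which dominates the essential spectral
radius. In the limit, cutoffs commute with the Fourier multiplier that
defines the space. H\"older's inequality then gives a local principle
(Proposition~\ref{prop:glue}): if operators $M_i$ have source and target
sets of multiplicities $m$ and $m'$, then
\[
\Bigl\|\sum M_i\Bigr\|_*\le m^{1/p}(m')^{1-1/p}\max_i\norm{M_i}{*}.
\]
This inequality replaces both the localization theorem and the
reconstruction lemma of \cite{BG}, and no weak norm appears. It also
avoids a difficulty with that reconstruction lemma, described in
Appendix~\ref{app}.

Near a point, a branch of the $n$th iterate is the product of five
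elementary operators, and we multiply their seminorms. The only factor
whose cost grows with $n$, apart from the weight and the hyperbolic
matrix, is the characteristic function of an intersection of $n$ sets. A
one-line inequality, \eqref{eq:inter} below, bounds this cost by the sum
of the $n$ individual costs, so the discontinuities can be examined one
at a time. Apart from textbook facts, we quote two results of harmonic
analysis: the Marcinkiewicz multiplier theorem, and Strichartz's square
function description of the ordinary Sobolev spaces. Interpolation is
used once, in the form of the three lines theorem.

Several ideas are borrowed. The zoom, the choice of interpolation
exponents in \eqref{eq:exp} and the use of generic directions are from
\cite{BG}, and the comparison of symbols in Lemma~\ref{lem:linear} goes
back to \cite{Ba,BG}. The treatment of characteristic functions along
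lines is that of Strichartz \cite{Str}; see also \cite{MS} for the study
of multipliers through square functions. Intersection multiplicities
enter in a similar way in \cite[Section~7]{BT}. Computing an essential
norm from local pieces is the idea of Simonenko's local principle
\cite{Si}. Conjugating a transfer operator to a Lebesgue space and taking
a semiclassical limit is familiar for smooth maps from the work of Faure,
Roy and Sj\"ostrand \cite{FRS,Fa}.

Section~\ref{sec:statements} states the theorem and
Section~\ref{sec:tools} collects the analytic tools. In
Section~\ref{sec:local} we introduce $\norm{\cdot}{*}$, prove the local
principle and estimate the elementary operators. The theorem is deduced
in Section~\ref{sec:proof}. Numbered references to \cite{BG} follow the
arXiv version of November 2007.

\section{Statements}\label{sec:statements}

Notations: we write $d=d_u+d_s$, with points $z=(x,y)$ and frequencies
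$\zeta=(\xi,\eta)$ in $\R^{d_u}\times\R^{d_s}$. We put
$\jp{\zeta}=(1+|\zeta|^2)^{1/2}$ and $1/p+1/p'=1$. The Fourier multiplier
with symbol $b$ is $\Op(b)$. A function is identified with the operator
of multiplication by it, and $G_*v=v\circ G^{-1}$. A \emph{cutoff} is a
compactly supported $C^\infty$ function with values in $[0,1]$. The
\emph{multiplicity} of a family of sets is the largest number of them
with a common point.

\subsection{The setting}
Let $X$ be a smooth riemannian manifold of dimension $d$, let
$X_0\subset X$ be compact, and let $0<\alpha\le1$. Fix an integrable
$C^{1+\alpha}$ distribution $E^s$ of dimension $d_s$ near $X_0$. A
$C^{1+\alpha}$ diffeomorphism between open subsets of $X$ or of $\R^d$ is
called \emph{foliated} if its derivative respects the stable directions,
which are $E^s$ in $X$ and $\{0\}\times\R^{d_s}$ in $\R^d$.

\begin{definition}\label{def:map}
A map $T:X_0\to X_0$ is \emph{piecewise $C^{1+\alpha}$ hyperbolic with
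smooth stable distribution} if the following holds.
\begin{itemize}
\item Up to a Lebesgue null set, $X_0$ is a disjoint union of open sets
$O_1,\dots,O_I$. Each $\partial O_i$ is a finite union of compact $C^1$
hypersurfaces with boundary.
\item On $O_i$, the map $T$ agrees with a foliated diffeomorphism $T_i$
defined near $\overline{O_i}$.
\item There is a continuous field of cones $C^u$ on $X_0$, complementary
to $E^s$. At points of $\overline{O_i}$, the derivative $DT_i$ strictly
contracts $E^s$, sends $C^u$ into $C^u$, and strictly expands the vectors
of $C^u$.
\end{itemize}
\end{definition}

\begin{rmk}
This is \cite[Definition~1]{BG}, with two conventions made explicit. The
invariance of $E^s$, which is written there for points of
$\overline{O_i}$, is understood to hold for the extension $T_i$ near
$\overline{O_i}$. Complementary means that each cone contains a subspace
of dimension $d_u$, and that the angle between $C^u$ and $E^s$ is bounded
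below. The proof in \cite{BG} uses both conventions, in its Lemma~27.
\end{rmk}

\begin{definition}\label{def:wtc}
Let $\Sigma$ be a hypersurface and $q\in\Sigma\setminus\partial\Sigma$. A
vector $b\in E^s(q)$ is \emph{$L$-generic} for $\Sigma$ if every $C^1$
vector field near $q$ that is tangent to $E^s$ and equals $b$ at $q$ has
the following property: in some neighborhood of $q$, almost all of its
integral lines meet $\Sigma$ at most $L$ times.

The map $T$ is \emph{weakly transversal} if, for some integer $L\ge1$,
every hypersurface with boundary $\Sigma\subset\bigcup\partial O_i$ lies
in the interior of a hypersurface $\Sigma'$ such that, at each interior
point $q$ of $\Sigma'$, almost every vector of $E^s(q)$ is $L$-generic
for $\Sigma'$.
\end{definition}

For $\ii=(i_0,\dots,i_{n-1})$, let $O_\ii$ be the open set of points $q$
with $T^\ell q\in O_{i_\ell}$ for $0\le\ell<n$, and let
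$T_\ii=T_{i_{n-1}}\circ\dots\circ T_{i_0}$, which is defined near
$\overline{O_\ii}$. The complexities $D_n^b$ and $D_n^e$ are the
multiplicities of the families $(\overline{O_\ii})$ and
$(T_\ii\overline{O_\ii})$, where $\ii$ ranges over words of length $n$.
On $\overline{O_\ii}$, let $\lambda_{s,n}<1$ be the norm of $DT_\ii$ on
$E^s$, and let $\lambda_{u,n}>1$ be its least expansion on $C^u$. If
$d_s=0$ or $d_u=0$, the corresponding quantity is omitted from all
formulas.

\subsection{The main spectral result}
The local space $H_p^{t,t_-}$ consists of the tempered distributions $v$
on $\R^d$ for which
\[
\norm{v}{H_p^{t,t_-}}=
\norm{\Op(\jp{\zeta}^t\jp{\eta}^{t_-})v}{L_p}<\infty .
\]
Fix foliated charts $\kappa_j:V_j\to\R^d$, $1\le j\le J$, and cutoffs
$\rho_j$ supported in $V_j$, with $\sum\rho_j=1$ on $X_0$. The Banach
space $\HH_p^{t,t_-}$ consists of the distributions $u$ supported in
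$X_0$ for which the norm
$\sum_j\|(\rho_ju)\circ\kappa_j^{-1}\|_{H_p^{t,t_-}}$ is finite.

Given $g:X_0\to\C$, the transfer operator acts on bounded functions,
defined almost everywhere, by
\[
\LL_gu(q)=\sum_{Tq'=q}g(q')u(q'),
\]
where the preimages are taken in $\bigcup O_i$. We write
$g^{(n)}=\prod_{\ell<n}g\circ T^\ell$.

\begin{thm}[{\cite[Theorem~9]{BG}}]\label{thm:main}
Let $T$ be as in Definition~\ref{def:map} and weakly transversal. Assume
that each $g|_{O_i}$ has a $C^\alpha$ extension to $\overline{O_i}$, and
that
\[
1<p<\infty,\qquad 1/p-1<t_-<0<t<1/p,\qquad t+t_-<0,\qquad t+|t_-|<\alpha.
\]
Then $\LL_g$ extends from the bounded elements of $\HH_p^{t,t_-}$ to a
continuous operator on $\HH_p^{t,t_-}$, whose essential spectral radius
is at most
\[
\lim_{n\to\infty}
\Bigl((D_n^b)^{1/p}\,(D_n^e)^{1/p'}\norm{W_n}{L_\infty}\Bigr)^{1/n},
\]
where
$W_n=|g^{(n)}|\,|\det DT^n|^{1/p}
\max\bigl(\lambda_{u,n}^{-t},\lambda_{s,n}^{-(t+t_-)}\bigr)$.
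\end{thm}

The sequence in parentheses is submultiplicative, so the limit exists.
From now on we fix the parameters and put
\[
s=-t_-,\qquad \sigma=t+s,\qquad a(\zeta)=\jp{\zeta}^t\jp{\eta}^{-s},
\qquad H=H_p^{t,-s},\qquad \HH=\HH_p^{t,-s}.
\]
Decreasing $\alpha$ slightly, we may assume $\sigma<\alpha<1$. Constants
denoted by $\Cs$ depend only on these parameters, on $T$ and on the
charts and their partition of unity.

\section{Tools from harmonic analysis}\label{sec:tools}

\subsection{Two classical theorems}
For a smooth function $b$ on $\R^d$, let $\NN(b)$ be the supremum of
$|\zeta^\gamma\partial^\gamma b(\zeta)|$ over $\zeta\in\R^d$ and
$\gamma\in\{0,1\}^d$. It is invariant under dilations.

\begin{thm}[Marcinkiewicz, {\cite[Chapter IV, \S6]{St}}]\label{thm:marc}
For $1<r<\infty$, the norm of $\Op(b)$ on $L_r(\R^d)$ is at most
$C(r,d)\,\NN(b)$.
\end{thm}

Call a nonvanishing function $b$ \emph{regular}, with constant $B$, if
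$|\zeta^\gamma\partial^\gamma b|\le B|b|$ for all $\gamma\in\{0,1\}^d$.
Then $\NN(b)\le B\sup|b|$. For $\mu\in\C$, the symbols $\jp{\zeta}^\mu$,
$\jp{\eta}^\mu$ and $\jp{\zeta_k}^\mu$ are regular, with constants
polynomial in $|\mu|$. Regularity passes to products, quotients and sums
of positive symbols, with controlled constants. Composition with an
invertible diagonal matrix does not change the constant.

Let $H_r^\sigma(\R^m)$ be the ordinary Sobolev space, with norm
$\|\Op(\jp{\zeta}^\sigma)u\|_{L_r}$. Theorem~\ref{thm:marc}, applied to
$\jp{\zeta_k}^\sigma/\jp{\zeta}^\sigma$ and to
$\jp{\zeta}^\sigma/\sum_k\jp{\zeta_k}^\sigma$, gives
\begin{equation}\label{eq:lines}
\norm{u}{H_r^\sigma(\R^m)}\asymp
\sum_{k=1}^m\norm{\Op(\jp{\zeta_k}^\sigma)u}{L_r}.
\end{equation}

\begin{thm}[Strichartz, {\cite[Theorem I.2.3]{Str}}]\label{thm:square}
For $0<\sigma<1$ and $u$ a function on $\R^m$, let
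\[
Su(z)=\biggl(\int_0^\infty
\Bigl(\tau^{-m}\int_{|z'-z|<\tau}|u(z')-u(z)|\dd z'\Bigr)^2
\frac{{\rm d}\tau}{\tau^{1+2\sigma}}\biggr)^{1/2}.
\]
If $1<r<\infty$, then $u\in H_r^\sigma(\R^m)$ if and only if $u$ and $Su$
are in $L_r$, and
$\norm{u}{H_r^\sigma}\asymp\norm{u}{L_r}+\norm{Su}{L_r}$.
\end{thm}

\subsection{Reduction to spaces of positive order}
Define $p_0$ and $p_1$ by
\begin{equation}\label{eq:exp}
1/p_0=1/p+s,\qquad 1/p_1=1/p'+t.
\end{equation}
Since $t<1/p$ and $s<1/p'$, both $1/p_0$ and $1/p_1$ lie in $(\sigma,1)$.
The next lemma is an instance of Stein's interpolation argument
\cite{St56}.

\begin{lem}\label{lem:three}
Let $M$ be bounded on $L_2(\R^d)$. Assume that $M$ has norm at most $B$
on $H_{p_0}^{\sigma,0}$, and that its transpose has norm at most $B$ on
$H_{p_1}^{0,\sigma}$. Then $\norm{Mv}{H}\le\Cs B\norm{v}{H}$ for every
Schwartz function $v$.
\end{lem}

\begin{proof}
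For $\omega\in\C$, put
$a_\omega=\jp{\zeta}^{(1-\omega)\sigma}\jp{\eta}^{-\omega\sigma}$ and
$c_\omega=(1-\omega)/p_0+\omega/p_1'$. For $\theta=s/\sigma$ we have
$a_\theta=a$ and $c_\theta=1/p$. Take $f,k\in C_c^\infty$ with
$\norm{f}{L_p}=\norm{k}{L_{p'}}=1$, and let
\begin{gather*}
f_\omega=f\,(\epsilon+|f|^2)^{(pc_\omega-1)/2},\qquad
k_\omega=k\,(\epsilon+|k|^2)^{(p'(1-c_\omega)-1)/2},\\
\Psi(\omega)=e^{(\omega-\theta)^2}\int
\bigl(M\Op(1/a_\omega)f_\omega\bigr)\cdot\Op(a_\omega)k_\omega .
\end{gather*}
As $M$ is bounded on $L_2$, the function $\Psi$ is entire, and bounded on
the strip $0\le\Re\omega\le1$.

Let $\epsilon>0$ be small. On $\Re\omega=0$, the norms
$\norm{f_\omega}{L_{p_0}}$ and $\norm{k_\omega}{L_{p_0'}}$ are at most
$2$, and $a_\omega/a_0$ is a regular symbol of modulus one. By
Theorem~\ref{thm:marc}, the norms of $\Op(1/a_\omega)f_\omega$ in
$H_{p_0}^{\sigma,0}$ and of $\Op(a_\omega)k_\omega$ in
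$H_{p_0'}^{-\sigma,0}$ are bounded by a fixed polynomial in $|\omega|$.
Hence $|\Psi|\le\Cs B$ on this line. On $\Re\omega=1$, the same functions
are bounded in this way in $H_{p_1'}^{0,-\sigma}$ and
$H_{p_1}^{0,\sigma}$, and transposing $M$ gives $|\Psi|\le\Cs B$ again.
The three lines theorem yields $|\Psi(\theta)|\le\Cs B$. Since
$f_\theta=f$ and $k_\theta=k$, this bounds $\Op(a)M\Op(1/a)$ on $L_p$.
\end{proof}

The space $C_c^\infty$ is dense in $H$, so such an $M$ extends to $H$.
The extension agrees with $M$ on the compactly supported bounded
functions in $H$, because the mollifications of such a function converge
to it both in $H$ and in $L_2$. The multiplication and composition
operators used below preserve this class of functions. Identities between
them can therefore be checked pointwise.

\section{The limit essential norm on the local space}\label{sec:local}

For $0<h\le1$, let $\Lambda_h=\Op(a(h\,\cdot))$ and
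\begin{equation}\label{eq:zoom}
\norm{v}{h}=\norm{\Lambda_hv}{L_p}=h^{d/p}\norm{v(h\,\cdot)}{H}.
\end{equation}
Each of these norms is equivalent to that of $H$, by
Theorem~\ref{thm:marc}. We also write $\norm{\cdot}{h}$ for the
associated operator norm.

\begin{definition}
The \emph{limit essential norm} of a bounded operator $M$ on $H$ is
\[
\norm{M}{*}=\limsup_{h\to0}\ \inf_{Q\ \mathrm{compact}}\norm{M-Q}{h}
\in[0,\infty].
\]
\end{definition}

Where it is finite, this is a submultiplicative seminorm. The essential
spectral radius $\ress$ is the spectral radius modulo compact operators
\cite{Nu}, and it does not depend on the choice among equivalent norms.
Therefore
\begin{equation}\label{eq:ress}
\ress(M)\le\norm{M^n}{*}^{1/n}\qquad\text{for all }n\ge1.
\end{equation}

\subsection{The local principle}

\begin{lem}\label{lem:comm}
For any cutoff $\phi$, the operator $\Lambda_h\phi\Lambda_h^{-1}-\phi$
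has norm $O(h)$ on $L_p$. In particular, $\phi$ is bounded on $H$ and
$\norm{\phi}{*}\le1$.
\end{lem}

\begin{proof}
Write $\phi=\int\hat\phi(k)e_k\dd k$ with $e_k(z)=e^{ik\cdot z}$. Since
$e_k$ translates frequencies by $k$,
\[
\Lambda_h\phi\Lambda_h^{-1}-\phi
=\int\hat\phi(k)\,e_k\Op\bigl(b_{hk}(h\,\cdot)\bigr)\dd k,
\]
where
\[
b_k(\zeta)=\frac{a(\zeta+k)}{a(\zeta)}-1
=\int_0^1\frac{k\cdot\nabla a(\zeta+\tau k)}{a(\zeta)}\dd\tau .
\]
For every multi-index $\gamma$ we have
$|\partial^\gamma a|\le C_\gamma\, a\prod_j\jp{\zeta_j}^{-\gamma_j}$, and
the same holds for $1/a$. By Peetre's inequality, translating $\zeta$ by
$\tau k$ changes $a$ and each $\jp{\zeta_j}$ by a factor at most
$\Cs\jp{k}$. Leibniz's rule then gives
$\NN(b_k)\le\Cs|k|\jp{k}^{d+1}$. By Theorem~\ref{thm:marc}, the norm to
be estimated is at most $\Cs h\int|\hat\phi(k)|\jp{k}^{d+2}\dd k$.
\end{proof}

For compact sets $Z,Z'\subset\R^d$, say that an operator $M$ \emph{goes
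from $Z$ to $Z'$} if $M=\phi M\psi$ for all cutoffs with $\psi=1$ on $Z$
and $\phi=1$ on $Z'$.

\begin{prop}[Local principle]\label{prop:glue}
Consider finitely many bounded operators $M_i$ on $H$, with $M_i$ going
from $Z_i$ to $Z_i'$. If the families $(Z_i)$ and $(Z_i')$ have
multiplicities at most $m$ and $m'$, then
\[
\Bigl\|\sum M_i\Bigr\|_*\le m^{1/p}(m')^{1/p'}\max_i\norm{M_i}{*}.
\]
\end{prop}

\begin{proof}
Small neighborhoods of finitely many compact sets have the same
multiplicity as the sets themselves. So we may write
$M_i=\phi_iM_i\psi_i$, where the supports of the cutoffs $\psi_i$ and
$\phi_i$ have multiplicities at most $m$ and $m'$.

Let $c>\max\norm{M_i}{*}$. For each small $h$, choose compact operators
$Q_i$ such that $N_i=\Lambda_h(M_i-Q_i)\Lambda_h^{-1}$ has norm at most
$c$ on $L_p$. By Lemma~\ref{lem:comm},
\[
\Lambda_h\Bigl(\sum M_i-\sum\phi_iQ_i\psi_i\Bigr)\Lambda_h^{-1}
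=\sum\phi_iN_i\psi_i+O(h).
\]
For $f\in L_p$, H\"older's inequality gives
\[
\Bigl\|\sum\phi_iN_i\psi_if\Bigr\|_{L_p}^p
\le(m')^{p-1}\sum\norm{N_i\psi_if}{L_p}^p
\le(m')^{p-1}m\,c^p\norm{f}{L_p}^p .
\]
It remains to let $h$ tend to $0$.
\end{proof}

\subsection{Multiplication and composition}

\begin{definition}
A foliated diffeomorphism $G$ of $\R^d$ is \emph{$K$-tame} if the
derivatives of $G$ and $G^{-1}$ are bounded by $K$, and $DG$ is uniformly
$\alpha$-H\"older. A set is \emph{$N$-simple} if it has the form
$G^{-1}(E)$, where $G$ is $2$-tame and $E$ is a Borel set which meets
almost every line parallel to a coordinate axis in a union of at most $N$
intervals.
\end{definition}

\begin{rmk}\label{rmk:extend}
Let $G$ be foliated and defined near a point, say $0$, with
$\|DG(0)^{\pm1}\|<K$. Then $G$ agrees near $0$ with a $K$-tame map.
Indeed, $G$ differs from its affine part by a remainder
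$(R_1(x),R_2(x,y))$. Multiply $R_1$ by $\beta_1(x/\delta)$ and $R_2$ by
$\beta_2(z/\delta)$, where $\beta_1,\beta_2$ are cutoffs equal to $1$
near the origin. The derivative of the resulting map is everywhere within
$O(\delta^\alpha)$ of $DG(0)$, so this map is $K$-tame for small
$\delta$.
\end{rmk}

\begin{prop}\label{prop:tame}
Let $w$ be a bounded $\alpha$-H\"older function on $\R^d$, let $G$ be
$K$-tame, and let $\Omega=\Omega_1\cap\dots\cap\Omega_n$ be an
intersection of $N$-simple sets. Then $w$, $G_*$ and $1_\Omega$ are
bounded on $H$, and
\[
\norm{w}{*}\le\Cs\sup|w|,\qquad \norm{G_*}{*}\le C(K),\qquad
\norm{1_\Omega}{*}\le\Cs Nn .
\]
\end{prop}

\begin{proof}
\emph{First step.} Let $r\in\{p_0,p_1\}$, so that
$\sigma<\min(\alpha,1/r)$. We show that on $H_r^\sigma(\R^m)$, for
$m\le d$, operators of these three kinds have norms at most
\begin{equation}\label{eq:three}
\Cs\norm{w}{C^\alpha},\qquad C(K),\qquad \Cs Nn .
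\end{equation}
In this step we only use the Lipschitz constants of tame maps and of
their inverses. From the definition of $S$,
\begin{equation}\label{eq:S}
S(wu)\le\sup|w|\cdot Su+|u|\cdot Sw,\qquad
S(G_*u)\le K^{2m+\sigma}G_*(Su).
\end{equation}
Moreover $Sw\le\Cs\norm{w}{C^\alpha}$, since $\sigma<\alpha$. The first
two bounds in \eqref{eq:three} now follow from Theorem~\ref{thm:square}.

For the third, start with $m=1$ and $w=1_{(0,\infty)}$, for which
$Sw(x)\le\Cs|x|^{-\sigma}$. Write $u=\Op(\jp{\xi}^{-\sigma})f$. The
kernel of this operator is bounded by $\Cs|x|^{\sigma-1}$
\cite[Chapter V, \S3]{St}, so
\[
|x|^{-\sigma}|u(x)|\le\Cs\int_\R|1-\tau|^{\sigma-1}|f(\tau x)|\dd\tau .
\]
By Minkowski's inequality, the $L_r$ norm of the right side is at most
\[
\Cs\norm{f}{L_r}\int_\R|1-\tau|^{\sigma-1}|\tau|^{-1/r}\dd\tau ,
\]
and the integral converges because $0<\sigma<1/r<1$. By \eqref{eq:S}, the
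characteristic function of a half-line is thus a bounded multiplier.
Hence a union of $N$ intervals gives a multiplier of norm at most
$\Cs N$. By \eqref{eq:lines} and Fubini's theorem, so does a set
$E\subset\R^m$ which meets almost every line parallel to an axis in at
most $N$ intervals. Conjugating by $G_*$, we get the same bound for each
$1_{\Omega_\ell}$. Finally,
\begin{equation}\label{eq:inter}
|(1_\Omega u)(z')-(1_\Omega u)(z)|\le
\max_\ell|(1_{\Omega_\ell}u)(z')-(1_{\Omega_\ell}u)(z)| .
\end{equation}
Indeed, if $z\in\Omega$, there is equality for any $\ell$ with
$z'\notin\Omega_\ell$, and for every $\ell$ when $z'\in\Omega$. The case
$z'\in\Omega$ is symmetric, and otherwise the left side is zero. So
$S(1_\Omega u)\le\sum_\ell S(1_{\Omega_\ell}u)$, which proves
\eqref{eq:three}.

\emph{Second step.} With $m=d$, the bounds \eqref{eq:three} hold on
$H_{p_0}^{\sigma,0}$. They also hold on $H_{p_1}^{0,\sigma}$, because
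\[
\norm{u}{H_r^{0,\sigma}}^r=
\int\norm{u(x,\cdot)}{H_r^\sigma(\R^{d_s})}^r\dd x
\]
and the first step applies on almost every leaf. To see this, note that a
$K$-tame map has the form $(x,y)\mapsto(f(x),G_x(y))$, with $f$ and $G_x$
both $K$-bi-Lipschitz, and that the condition on lines passes from $E$ to
almost every slice of $E$.

The operators $w$ and $1_\Omega$ are their own transposes, and the
transpose of $G_*$ is $|\det DG|\,(G^{-1})_*$. By Lemma~\ref{lem:three},
the norms of $w$, $G_*$ and $1_\Omega$ on $H$ are at most
\[
\Cs\norm{w}{C^\alpha},\qquad C(K)\bigl(1+\norm{DG}{C^\alpha}\bigr),
\qquad \Cs Nn .
\]
By \eqref{eq:zoom}, passing to $\norm{\cdot}{h}$ amounts to replacing
$w$, $G$ and $\Omega$ by $w(h\,\cdot)$, $h^{-1}G(h\,\cdot)$ and
$h^{-1}\Omega$. This leaves $\sup|w|$, $K$ and $N$ unchanged, and it
multiplies the H\"older constants of $w$ and $DG$ by $h^\alpha$. The
proposition follows as $h\to0$.
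\end{proof}

\subsection{Hyperbolic matrices}

\begin{lem}\label{lem:linear}
Let $A(x,y)=(A_ux,A_sy)$ be an invertible linear map with
$\|A_u^{-1}\|\le\lambda_u^{-1}$ and $\|A_s\|\le\lambda_s\le1$, and put
$\mu=\max(\lambda_u^{-t},\lambda_s^{s-t})$. For any cutoff $\psi$,
\[
\norm{A_*\psi}{*}\le\Cs|\det A|^{1/p}\mu .
\]
\end{lem}

\begin{proof}
Orthogonal changes of $x$ and of $y$ preserve every norm
$\norm{\cdot}{h}$, so by the singular value decomposition we may assume
that $A$ is diagonal. Then $b(\zeta)=a(A^{-1}\zeta)/a(\zeta)$ is regular
with constant $\Cs$, and
\[
\Lambda_hA_*\Lambda_h^{-1}=A_*\Op(b(h\,\cdot)).
\]
Since $\jp{\zeta}^t\le|\xi|^t+\jp{\eta}^t$ and $t<s$, we have
\[
a(A^{-1}\zeta)\le\lambda_u^{-t}|\xi|^t\jp{\eta}^{-s}
+\jp{\eta/\lambda_s}^{t-s}.
\]
The first term is at most $\mu a(\zeta)$. If $|\eta|\ge1$, the second is
at most $2\lambda_s^{s-t}\jp{\eta}^{t-s}\le2\mu a(\zeta)$. If
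$|\eta|\le1$, it is at most $1$, while $a(\zeta)\ge\jp{\zeta}^t/2$. Hence
$b\le3\mu$ outside some ball, of radius $R$ say.

Let $\beta=\beta_0(\cdot/R)$, where $\beta_0$ is a fixed cutoff equal to
$1$ on the unit ball, and let $P_h=\Op(\beta(h\,\cdot))$. Then
$\NN((1-\beta)b)\le\Cs\mu$. As $A_*$ has norm $|\det A|^{1/p}$ on $L_p$,
Theorem~\ref{thm:marc} and Lemma~\ref{lem:comm} give
\[
\norm{A_*\psi-A_*P_h\psi}{h}\le\Cs|\det A|^{1/p}\mu\,(1+O(h)).
\]
The operator $P_h\psi$ is compact on $H$, since it sends the unit ball to
a bounded, hence relatively compact, subset of the Schwartz space.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Weak transversality enters only through the next lemma. Choose $N$ such
that each $\partial O_i$ is the union of at most $(N-1)/L$ compact
hypersurfaces.

\begin{lem}\label{lem:simple}
Let $\Phi$ be a foliated diffeomorphism from a neighborhood of $z\in\R^d$
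into $X$, with $q=\Phi(z)\in X_0$. Then each set $\Phi^{-1}(O_i)$ agrees
near $z$ with an $N$-simple set.
\end{lem}

\begin{proof}
Replace the last $d_s$ components of $\Phi^{-1}$ by $C^\infty$ functions
with the same derivatives at $q$, forming a map $\kappa^s$. This gives a
foliated chart $\kappa$ near $q$. A constant vector field $(0,e)$ in this
chart corresponds to the field $(D\kappa^s|_{E^s})^{-1}e$ on $X$, which
is $C^1$. So Definition~\ref{def:wtc} applies to such fields.

Consider those hypersurfaces $\Sigma$ of $\partial O_i$ that contain $q$,
and their enlargements $\Sigma'$. Choose a basis $b_1,\dots,b_d$ of
$\T_qX$, close to the image of the standard basis under $D\Phi(z)$, as
follows. For $k\le d_u$, the vector $b_k$ is transverse to every
$\Sigma'$. For $k>d_u$, it lies in $E^s(q)$ and is $L$-generic for every
$\Sigma'$. Both conditions hold for almost every choice. Compose $\kappa$
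with a foliated linear map so that $D\kappa(q)$ sends $(b_k)$ to the
standard basis.

In a small open cube $B$ around $\kappa(q)$, almost every line parallel
to an axis now meets each $\kappa(\Sigma')$ at most $L$ times. It
therefore meets $E=B\cap\kappa(O_i)$ in at most $N$ intervals. The
derivative of $\kappa\circ\Phi$ at $z$ is close to the identity, so this
map agrees near $z$ with a $2$-tame map $G$, by Remark~\ref{rmk:extend}.
Near $z$, we have $\Phi^{-1}(O_i)=G^{-1}(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{First step: passing to $\R^d$.} After shrinking and translating the
charts, which does not change the norm of $\HH$, we may assume that the
sets $\kappa_j(V_j)$ are bounded and have disjoint closures. Take cutoffs
$\chi_j$ supported in $V_j$ and equal to $1$ on $\supp\rho_j$, and put
\[
\iota u=\sum_j(\rho_ju)\circ\kappa_j^{-1},\qquad
\pi v=\sum_j\chi_j\cdot(v\circ\kappa_j),\qquad
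\MM_n=\iota\LL_g^n\pi .
\]
The terms of $\iota u$ can be separated by cutoffs, so
$\norm{\iota u}{H}\asymp\norm{u}{\HH}$. Also $\pi\iota u=u$ for functions
$u$ vanishing outside $X_0$, so $\MM_n=\MM_1^n$. We will show that
$\MM_n$ is bounded on $H$, with
\begin{equation}\label{eq:main}
\norm{\MM_n}{*}\le\Cs\,n\,(D_n^b)^{1/p}(D_n^e)^{1/p'}\,W
\qquad\text{for any }W>\norm{W_n}{L_\infty}.
\end{equation}
This implies the theorem. Indeed, the case $n=1$ shows that $\LL_g\pi$
extends to a bounded operator $\RR:H\to\HH$, with $\iota\RR=\MM_1$. Then
$\RR\iota$ is bounded on $\HH$ and agrees with $\LL_g$ on bounded
functions. Since $(\RR\iota)^{n+1}=\RR\MM_1^n\iota$, we get from
\eqref{eq:ress} that
\[
\ress(\RR\iota)\le\ress(\MM_1)\le\norm{\MM_n}{*}^{1/n},
\]
and we let $n\to\infty$ in \eqref{eq:main}.

Fix $n$ and $W$. Let $\nu=(\ii,j,k)$, with $\ii$ of length $n$ and
$1\le j,k\le J$, and let $g_\ii$ be a $C^\alpha$ extension of
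$g^{(n)}|_{O_\ii}$ to a neighborhood of $\overline{O_\ii}$. Define a
compact set
\[
Z_\nu=\kappa_j\bigl(\overline{O_\ii}\cap\supp\chi_j\cap
T_\ii^{-1}\supp\rho_k\bigr),
\]
and, near this set,
\[
F_\nu=\kappa_k\circ T_\ii\circ\kappa_j^{-1},\qquad
w_\nu=\bigl(\chi_j\cdot g_\ii\cdot(\rho_k\circ T_\ii)\bigr)
\circ\kappa_j^{-1}.
\]
Then $\MM_n=\sum_\nu M_\nu$, where
$M_\nu v=(F_\nu)_*(w_\nu1_{\kappa_j(O_\ii)}v)$ on $F_\nu(Z_\nu)$ and
$M_\nu v=0$ elsewhere. The families $(Z_\nu)$ and $(F_\nu(Z_\nu))$ have
multiplicities at most $JD_n^b$ and $JD_n^e$.

\emph{Second step: one branch near one point.} We claim that each
$z\in Z_\nu$ has a neighborhood $U$ such that, for every cutoff $\psi$
supported in $U$, the operator $M_\nu\psi$ is bounded on $H$ and
\begin{equation}\label{eq:local}
\norm{M_\nu\psi}{*}\le\Cs\,nW .
\end{equation}
Let $q=\kappa_j^{-1}(z)$ and $q'=T_\ii q$. Choose a subspace
$P\subset C^u(q)$ of dimension $d_u$, so that $P'=DT_\ii(q)P$ lies in
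$C^u(q')$. Let $\Theta:\T_qX\to\R^d$ be a linear map sending $P$ and
$E^s(q)$ isometrically onto $\R^{d_u}\times\{0\}$ and
$\{0\}\times\R^{d_s}$. Define $\Theta'$ in the same way at $q'$, using
$P'$. The angle condition gives
$\|\Theta^{\pm1}\|,\|(\Theta')^{\pm1}\|\le\Cs$. The matrix
\[
A=\Theta'DT_\ii(q)\Theta^{-1}
\]
satisfies the assumptions of Lemma~\ref{lem:linear} with
$\lambda_u=\lambda_{u,n}(q)$ and $\lambda_s=\lambda_{s,n}(q)$, and
$|\det A|\le\Cs|\det DT_\ii(q)|$.

The linear map $G'=D\kappa_k(q')(\Theta')^{-1}$ is $\Cs$-tame. The
derivative of $A^{-1}(G')^{-1}F_\nu$ at $z$ is
$\Theta\,D\kappa_j(q)^{-1}$. By Remark~\ref{rmk:extend}, there is thus a
$\Cs$-tame map $G$ with $F_\nu=G'\circ A\circ G$ near $z$.

Next, apply Lemma~\ref{lem:simple} to
$\Phi=T_{i_{\ell-1}}\circ\dots\circ T_{i_0}\circ\kappa_j^{-1}$ and
$O_{i_\ell}$, for each $0\le\ell<n$. It shows that $\kappa_j(O_\ii)$
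agrees near $z$ with an intersection $\Omega$ of $n$ sets which are
$N$-simple. So, if $U$ is small and $\tilde\psi$ is a cutoff equal to $1$
on $G(\supp\psi)$,
\[
M_\nu\psi=G'_*\circ(A_*\tilde\psi)\circ G_*\circ1_\Omega\circ(w_\nu\psi).
\]
By Proposition~\ref{prop:tame} and Lemma~\ref{lem:linear}, the five
factors are bounded on $H$, and
\[
\norm{M_\nu\psi}{*}\le\Cs\,n\,\sup_U|w_\nu|\cdot|\det DT_\ii(q)|^{1/p}
\max\bigl(\lambda_{u,n}(q)^{-t},\lambda_{s,n}(q)^{s-t}\bigr).
\]
We have $|w_\nu(z)|\le|g_\ii(q)|$. Moreover, $W_n$ extends continuously
from the open set $O_\ii$ to its closure, so its value at $q$ is at most
$\norm{W_n}{L_\infty}<W$. Shrinking $U$ gives \eqref{eq:local}.

\emph{Third step: gluing.} Let $(\psi_m)$ be a partition of unity on
$\R^d$ made of the translates of a cutoff along a fine lattice, with
supports of multiplicity at most $\Cs$. By compactness, we may take it so
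fine that \eqref{eq:local} applies to $\psi_m$ whenever the set
$Z_{\nu,m}=Z_\nu\cap\supp\psi_m$ is not empty. Then $\MM_n$ is the finite
sum of the corresponding operators $M_\nu\psi_m$, and $M_\nu\psi_m$ goes
from $Z_{\nu,m}$ to $F_\nu(Z_{\nu,m})$. Since $F_\nu$ is injective, these
two families of sets have multiplicities at most $\Cs D_n^b$ and
$\Cs D_n^e$. Proposition~\ref{prop:glue} now gives \eqref{eq:main}.
\end{proof}

\appendix

\section{Why the zoom comes last}\label{app}

This appendix is not used in the proof. It shows that the limit $h\to0$
in Proposition~\ref{prop:glue} cannot be replaced by an error term in a
weaker norm. Lemma~29 of \cite{BG} is applied there in the following
form: if the supports of $v_1,\dots,v_l$ are compact and have
multiplicity $m$, then
\begin{equation}\label{eq:false}
\Bigl\|\sum v_j\Bigr\|_H^p\le\Cs m^{p-1}\sum\norm{v_j}{H}^p
+C\sum\norm{v_j}{H_p^{t-1,-s}}^p ,
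\end{equation}
where $C$ may depend on the supports but $\Cs$ does not. This inequality
fails for $d_u=d_s=1$.

To see this, take a nonzero cutoff $\phi$ supported in $(0,1)$, and let
\[
v_j(x,y)=e^{iRx}\phi(x)\phi(ly-j+1),\qquad 1\le j\le l.
\]
The supports are disjoint and do not depend on $R$. For any Schwartz
function $f$, as $R\to\infty$,
\[
R^{-t}\|e^{iRx}f\|_H\to\norm{f}{H_p^{0,-s}},\qquad
R^{-t}\|e^{iRx}f\|_{H_p^{t-1,-s}}\to0 .
\]
So \eqref{eq:false} would imply
\[
\Bigl\|\sum_j\phi(l\cdot{}-j+1)\Bigr\|_{H_p^{-s}(\R)}^p
\le\Cs\,l\,\norm{\phi(l\,\cdot)}{H_p^{-s}(\R)}^p .
\]
The kernel of $\Op(\jp{\eta}^{-s})$ is bounded by $\Cs|y|^{s-1}$, and
$|y|^{s-1}*\phi\in L_p$ since $s<1/p'$. By scaling, the right side is
$O(l^{-sp})$. The left side stays bounded below as $l\to\infty$, because
the sum converges weakly to $(\int\phi)1_{[0,1]}$. This is a
contradiction.

Thus thin pieces stacked along the stable direction interact even modulo
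compact operators. In Proposition~\ref{prop:glue} the pieces are fixed
before $h$ tends to $0$, so they all become large at the scale of the
norm, and the interaction disappears.

\begin{thebibliography}{99}

\bibitem{Ba} V. Baladi, \textit{Anisotropic Sobolev spaces and dynamical
transfer operators: $C^\infty$ foliations}, in: Algebraic and Topological
Dynamics, Contemp. Math. {\bf 385}, Amer. Math. Soc. (2005);
arXiv:math/0408430.

\bibitem{BC} V. Baladi and R. Castorrini, \textit{Thermodynamic formalism
for piecewise expanding maps in finite dimension}, Discrete Contin. Dyn.
Syst. {\bf 44} (2024); arXiv:2304.05910.

\bibitem{BG} V. Baladi and S. Gou\"ezel, \textit{Good Banach spaces for
piecewise hyperbolic maps via interpolation}, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire {\bf 26} (2009) 1453--1481; arXiv:0711.1960.

\bibitem{BG2} V. Baladi and S. Gou\"ezel, \textit{Banach spaces for
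piecewise cone hyperbolic maps}, J. Mod. Dyn. {\bf 4} (2010) 91--137;
arXiv:0907.1402.

\bibitem{BT} V. Baladi and M. Tsujii, \textit{Anisotropic H\"older and
Sobolev spaces for hyperbolic diffeomorphisms}, Ann. Inst. Fourier
{\bf 57} (2007) 127--154.

\bibitem{BKL} M. Blank, G. Keller and C. Liverani,
\textit{Ruelle--Perron--Frobenius spectrum for Anosov maps}, Nonlinearity
{\bf 15} (2002) 1905--1973.

\bibitem{DL} M. Demers and C. Liverani, \textit{Stability of statistical
properties in two-dimensional piecewise hyperbolic maps}, Trans. Amer.
Math. Soc. {\bf 360} (2008) 4777--4814.

\bibitem{Fa} F. Faure, \textit{Semiclassical origin of the spectral gap
for transfer operators of a partially expanding map}, Nonlinearity
{\bf 24} (2011) 1473--1498; arXiv:0903.2747.

\bibitem{FRS} F. Faure, N. Roy and J. Sj\"ostrand, \textit{Semi-classical
approach for Anosov diffeomorphisms and Ruelle resonances}, Open Math. J.
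{\bf 1} (2008) 35--81.

\bibitem{MS} V. Maz'ya and T. Shaposhnikova, \textit{Theory of Sobolev
Multipliers}, Springer, Berlin (2009).

\bibitem{Nu} R. D. Nussbaum, \textit{The radius of the essential
spectrum}, Duke Math. J. {\bf 37} (1970) 473--478.

\bibitem{Si} I. B. Simonenko, \textit{A new general method of
investigating linear operator equations of singular integral equation
type. I}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 29} (1965) 567--586.

\bibitem{St56} E. M. Stein, \textit{Interpolation of linear operators},
Trans. Amer. Math. Soc. {\bf 83} (1956) 482--492.

\bibitem{St} E. M. Stein, \textit{Singular Integrals and
Differentiability Properties of Functions}, Princeton University Press
(1970).

\bibitem{Str} R. Strichartz, \textit{Multipliers on fractional Sobolev
spaces}, J. Math. Mech. {\bf 16} (1967) 1031--1060.

\bibitem{Th} D. Thomine, \textit{A spectral gap for transfer operators of
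piecewise expanding maps}, Discrete Contin. Dyn. Syst. {\bf 30} (2011)
917--944; arXiv:1006.2608.

\end{thebibliography}

\end{document}
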